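\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand*{\E}{\mathcal{E}}
\newcommand*{\Hs}{\mathcal{H}}
\newcommand*{\Tub}{\mathcal{T}}
\newcommand*{\CF}{\mathfrak{C}}
\newcommand*{\DF}{\mathfrak{D}}
\newcommand{\roots}{\mathbf{Q}}
\newcommand{\weights}{\mathbf{P}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A finite dimensional proof of the Plancherel formula]{A finite dimensional proof of the Plancherel formula for complex semisimple quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Plancherel theorem of Voigt and Yuncken for complex semisimple quantum groups. The inversion formula is reduced to Weyl's character formula by computing one quantum trace, on a tensor product of three finite dimensional modules, in two ways. Verma modules, the Bernstein-Gelfand-Gelfand resolution and Harish-Chandra bimodules are not needed.
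\end{abstract}

\maketitle

\section{Introduction}

The Drinfeld double $G_q$ of the $q$-deformation of a compact semisimple Lie group $K$ is a quantization of the complexification of $K$. Its study goes back to Podle\'s and Woronowicz \cite{PW}. The regular representation of $G_q$ was decomposed by Buffenoir and Roche \cite{BR} for the quantum Lorentz group, and by Voigt and Yuncken \cite{VY} in general, see also the survey \cite{FY}. The Plancherel measure is carried by the unitary principal series, and its density is the squared modulus of a Weyl denominator.

The purpose of this paper is to prove this theorem, for all $K$ and all positive $q \neq 1$, using only finite dimensional modules over $U_q(\mathfrak{g})$.

To our knowledge, the argument in \cite{VY} is the only one available in higher rank. It rewrites the integral in the inversion formula as an alternating sum of characters of non-unitary principal series representations, and evaluates this sum with the Hopf trace formula. Two substantial theorems are needed to construct the relevant complex: the exactness of the quantum BGG resolution \cite{HK}, and the equivalence between a part of category $\mathcal{O}$ and a category of Harish-Chandra bimodules \cite{JL}, \cite{VYbook}.

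We use neither of these, and the only tools which take their place are Weyl's character formula and the triangular form of the $R$-matrix. The characters of the principal series are partial traces of intertwiners $T: V \otimes N \rightarrow N \otimes V$ between finite dimensional modules. We braid $T$ with a third module $V(\eta)$ and take the quantum trace. Decomposing $V(\eta) \otimes N$ into irreducibles expresses the result as a sum of principal series characters, weighted by quantum dimensions. Schur's lemma expresses it in terms of the ordinary character of $V$. Both expressions are Laurent polynomials in $\eta$, so they agree for all complex values of $\eta$. Integrating this identity over a compact torus gives the inversion formula, and the quantum dimensions turn into the Plancherel density.

Several of the ideas involved have appeared before. Buffenoir and Roche \cite{BR} describe the principal series in rank one by continuing $6j$-symbols to complex spins, and they take traces against the $R$-matrix in their analysis of the inversion formula. Arano \cite{Arano} uses finite dimensional representations of the double to control its unitary representations. Our computation on highest weight vectors extends the usual calculation of the eigenvalues of the central elements of Drinfeld and Reshetikhin \cite{Drinfeld}, \cite{Reshetikhin}, and is close to the derivation of difference equations for traces of intertwiners by Etingof and Varchenko \cite{EV}. The intertwiners $T$ are elements of Ocneanu's tube algebra, whose relation to the double is explained in \cite{NY}. From this point of view our key identity was suggested by the action of the skein algebra of the torus on the skein module of the solid torus, described for $\mathfrak{sl}(2)$ by Frohman and Gelca \cite{FG}.

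The paper is arranged as follows. Section \ref{secprelim} fixes conventions and lists the standard facts which we use. In Section \ref{secrep} we express the characters of the principal series in terms of intertwiners. Section \ref{secplancherel} contains the statement and proof of the Plancherel theorem. To determine the range of the Plancherel transform one needs, as in \cite{VY}, the irreducibility and Weyl group symmetry of the unitary principal series. In Section \ref{secremarks} we show that our method also yields these properties almost everywhere, so that category $\mathcal{O}$ does not enter indirectly either.

We follow the conventions of \cite{VY} throughout. Coproducts are written in Sweedler notation, and $HS(\Hs)$ is the space of Hilbert-Schmidt operators on a Hilbert space $\Hs$.

\section{Preliminaries} \label{secprelim}

The material in this section is standard and can be found in \cite{CP}, \cite{KS}, \cite{VYbook}.

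Fix $q = e^h$ with $h \neq 0$ real, and put $\hbar = h/2\pi$. Let $K$ be a simply connected compact semisimple Lie group with complexified Lie algebra $\mathfrak{g}$ and Cartan subalgebra $\mathfrak{h}$. We write $\mathbf{\Delta}^+$ for the positive roots, $\alpha_i$ for the simple roots, $\rho$ for the half-sum of the positive roots and $W$ for the Weyl group. The weight lattice, the set of dominant weights and the coroot lattice are denoted by $\weights$, $\weights^+$ and $\roots^\vee$. The invariant bilinear form on $\mathfrak{h}^*$ is scaled so that the shortest roots have squared length $2$. If $\mathfrak{a}^*$ is the real span of $\weights$, we set
$$
\mathfrak{h}^*_q = \mathfrak{h}^*/i\hbar^{-1}\roots^\vee, \qquad \mathfrak{a}^*_q = \mathfrak{a}^*/\hbar^{-1}\roots^\vee,
$$
and we let $d\nu$ be the Haar probability measure of the torus $\mathfrak{a}^*_q$.

A \emph{Laurent polynomial} is a linear combination $p$ of the functions $\lambda \mapsto q^{(\omega, \lambda)}$ on $\mathfrak{h}^*_q$, where $\omega \in \weights$. For $\mu \in \mathfrak{h}^*$ we have
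\begin{equation} \label{shift}
\int_{\mathfrak{a}^*_q} p(i\nu) \, d\nu = \int_{\mathfrak{a}^*_q} p(i\nu + \mu) \, d\nu,
\end{equation}
since both sides equal the constant term of $p$.

The Hopf algebra $U_q(\mathfrak{g})$ has the usual generators $E_i, F_i$ and group-like generators $K_\lambda$ for $\lambda \in \weights$, with
$$
\hat{\Delta}(E_i) = E_i \otimes K_{\alpha_i} + 1 \otimes E_i, \qquad \hat{\Delta}(F_i) = F_i \otimes 1 + K_{-\alpha_i} \otimes F_i.
$$
Its antipode satisfies $\hat{S}^2(X) = K_{2\rho} X K_{-2\rho}$. Unless stated otherwise, a \emph{module} is a finite dimensional weight module over $U_q(\mathfrak{g})$ with weights in $\weights$, and an \emph{intertwiner} is a $U_q(\mathfrak{g})$-linear map. For any $\lambda \in \mathfrak{h}_q^*$ we let $K_\lambda$ act on the weight space $V_\omega$ of a module $V$ by $q^{(\lambda, \omega)}$, and we put $\chi_V(\lambda) = \tr_V(K_\lambda)$. Every module is a direct sum of the irreducible modules $V(\eta)$ with highest weights $\eta \in \weights^+$. We fix a highest weight vector $v_\eta \in V(\eta)$, and denote by $v^\eta$ the linear functional which is $1$ on $v_\eta$ and vanishes on the other weight spaces.

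Weyl's character formula reads
\begin{equation} \label{weylchar}
\delta(\lambda) \chi_{V(\eta)}(\lambda) = \sum_{w \in W} (-1)^{l(w)} q^{(w(\eta + \rho), \lambda)},
\end{equation}
where
$$
\delta(\lambda) = \sum_{w \in W} (-1)^{l(w)} q^{(w\rho, \lambda)} = \prod_{\alpha \in \mathbf{\Delta}^+} \bigl(q^{\frac{1}{2}(\alpha, \lambda)} - q^{-\frac{1}{2}(\alpha, \lambda)}\bigr).
$$
It has the immediate consequences
\begin{gather}
\dim_q V(\eta) = \chi_{V(\eta)}(2\rho) = \frac{\delta(2\eta + 2\rho)}{\delta(2\rho)}, \label{weyldim} \\
\frac{1}{|W|} \int_{\mathfrak{a}^*_q} \chi_{V(\gamma)}(i\nu) \, \delta(i\nu) \delta(-i\nu) \, d\nu =
\begin{cases} 1 & \text{if } \gamma = 0, \\ 0 & \text{if } \gamma \neq 0. \end{cases} \label{weylint}
\end{gather}
The characters $\chi_V$ span the algebra of $W$-invariant Laurent polynomials. In particular, they separate the $W$-orbits in $\mathfrak{h}^*_q$.

The dual $V^*$ of a module $V$ is a module via $(Xv')(v) = v'(\hat{S}(X) v)$. If $e_j$ and $e^j$ are dual bases then $\sum_j e_j \otimes e^j \in V \otimes V^*$ is invariant, and
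$$
\ev: V \otimes V^* \rightarrow \mathbb{C}, \qquad \ev(v \otimes v') = v'(K_{2\rho} v)
$$
is an intertwiner. The quantum trace of an intertwiner $A$ from a module to itself is $\tr_q(A) = \tr(A K_{2\rho})$, and we have $\tr_q(AB) = \tr_q(BA)$ for intertwiners $A, B$ in opposite directions. If $A$ acts on $M \otimes V$, then the partial quantum trace
$$
\tr_q^V(A) = (\id \otimes \tr_V)(A(1 \otimes K_{2\rho}))
$$
is an intertwiner of $M$ with the same quantum trace as $A$.

The universal $R$-matrix provides invertible intertwiners $c_{M,V}: M \otimes V \rightarrow V \otimes M$ such that
\begin{equation} \label{hexagon}
c_{M \otimes N, V} = (c_{M,V} \otimes \id)(\id \otimes c_{N,V}).
\end{equation}
For $m \in M_\zeta$ and $v \in V_\omega$ they have the triangular form
\begin{equation} \label{triangular}
c_{M,V}(m \otimes v) = q^{(\zeta, \omega)} v \otimes m + \cdots,
\end{equation}
where the dots stand for a linear combination of terms $Yv \otimes Xm$, with $X$ a nonempty product of generators $E_i$ and $Y$ a nonempty product of generators $F_i$. These terms vanish if $m$ is a highest weight vector, and for $V = V(\eta)$ they are killed by $v^\eta \otimes \id$. Hence for all modules $M, V$ and $v \in V$ we get
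\begin{align}
c_{M,V}(m \otimes v) &= K_\zeta v \otimes m && \text{if } m \in M_\zeta \text{ is killed by all } E_i, \label{braidone} \\
(v^\eta \otimes \id) \, c_{V, V(\eta)}(v \otimes m) &= v^\eta(m) K_\eta v && \text{for all } m \in V(\eta). \label{braidtwo}
\end{align}

Next, let $\CF^\infty(K_q)$ be the Hopf $*$-algebra spanned by the matrix coefficients $u_{v',v}$ of all modules, where $(X, u_{v',v}) = v'(Xv)$. It is skew-paired with $U_q(\mathfrak{g})$, so that
\begin{gather*}
(XY, f) = (X, f_{(1)})(Y, f_{(2)}), \qquad (X, fg) = (X_{(2)}, f)(X_{(1)}, g), \\
(\hat{S}(X), S(f)) = (X, f).
\end{gather*}
Its Haar state $\phi$ vanishes on the matrix coefficients of $V(\gamma)$ for $\gamma \neq 0$. The dual of $\CF^\infty(K_q)$ is the algebraic direct sum $\DF(K_q) = \bigoplus_{\beta \in \weights^+} \End(V(\beta))$, which acts on every module. We write $p_\beta$ for the unit of the block $\End(V(\beta))$. On this block the left and right Haar functionals of $\DF(K_q)$ are
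$$
\hat{\phi}(x) = \dim_q V(\beta) \, \tr(K_{2\rho} x), \qquad \hat{\psi}(x) = \dim_q V(\beta) \, \tr(K_{-2\rho} x).
$$

The group algebra of the complex quantum group $G_q$ is the double $\DF(G_q) = \DF(K_q) \bowtie \CF^\infty(K_q)$. This is the tensor product of the two spaces, with multiplication
$$
(x \bowtie f)(y \bowtie g) = (y_{(1)}, f_{(1)}) (\hat{S}(y_{(3)}), f_{(3)}) \, x y_{(2)} \bowtie f_{(2)} g
$$
and the $*$-structure extending those of the factors. Its Haar functional is
\begin{equation} \label{haar}
\hat{\phi}_{G_q}(x \bowtie f) = \hat{\phi}(x) \phi(f).
\end{equation}
The Hilbert space $L^2(G_q)$ is the GNS-space of $\hat{\phi}_{G_q}$. We write $\hat{\Lambda}$ for the GNS-map, so that $\|\hat{\Lambda}(a)\|^2 = \hat{\phi}_{G_q}(a^* a)$ and the regular representation is given by left multiplication.

For comparison with \cite{VY}, note that \eqref{haar} corresponds to the counit of the function algebra $\CF^\infty_c(G_q) = \CF^\infty(K_q) \otimes \DF(K_q)$ under Fourier transform. Indeed, the transform $x \bowtie f$ of $g \otimes t$ is determined by $(x, b) = \phi(bg)$ and $(s, S^{-1}(f)) = \hat{\psi}(st)$ for all $b$ and $s$. Schur orthogonality gives $\hat{\phi}(x) = \varepsilon(g)$, and taking $s = p_0$ gives $\phi(f) = \hat{\varepsilon}(t)$.

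\section{Characters of principal series representations} \label{secrep}

In this section we recall the principal series of $G_q$ and describe its characters.

For $\mu \in \weights$ let $\Gamma(\E_\mu)$ be the space of all $\xi \in \CF^\infty(K_q)$ with $\xi_{(1)} (K_\omega, \xi_{(2)}) = q^{(\omega, \mu)} \xi$ for all $\omega \in \weights$. Given $\lambda \in \mathfrak{h}^*_q$, the principal series representation $\pi_{\mu, \lambda}$ of $\DF(G_q)$ on $\Gamma(\E_\mu)$ is defined by $\pi_{\mu, \lambda}(x \bowtie f)\xi = x \cdot (f \cdot \xi)$, where
$$
x \cdot \xi = (\hat{S}(x), \xi_{(1)}) \xi_{(2)}, \qquad f \cdot \xi = (K_{2\rho + \lambda}, f_{(2)}) \, f_{(1)} \xi S(f_{(3)}).
$$
For $\nu \in \mathfrak{a}^*_q$ one obtains a $*$-representation $\pi_{\mu, i\nu}$ on the closure $\Hs_{\mu, i\nu}$ of $\Gamma(\E_\mu)$ in $L^2(K_q)$. These representations form the unitary principal series. We shall also need the positive operators
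$$
D_{\mu, i\nu} = \pi_{\mu, i\nu}(K_{-\rho} \bowtie 1).
$$

The following result is taken from \cite[Chapter 6]{VYbook}. It plays no role in our proof of the inversion formula. For the remaining part of the Plancherel theorem it is only required for almost all parameters, and in this form it is reproved in Section \ref{secremarks}.

\begin{theorem} \label{thmirred}
The representations $\pi_{\mu, i\nu}$ for $(\mu, \nu) \in \weights \times \mathfrak{a}^*_q$ are irreducible. Two of them are equivalent if and only if their parameters are conjugate under the diagonal action of $W$.
\end{theorem}

Our calculations will be carried out in terms of the following data.

\begin{definition}
For modules $V, N$ let $\Tub(V, N)$ be the space of intertwiners $V \otimes N \rightarrow N \otimes V$. For $T \in \Tub(V, N)$ and $\lambda \in \mathfrak{h}^*_q$ define $T_\lambda \in \End(N)$ by
$$
T_\lambda(n) = \sum_j (\id \otimes e^j) \, T(K_\lambda e_j \otimes n),
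$$
where $e_j, e^j$ are dual bases of $V$ and $V^*$. This operator preserves the weight spaces of $N$, and we set
$$
\Theta_T(\mu, \lambda) = \tr_{N_\mu}(T_\lambda).
$$
\end{definition}

Thus $\Theta_T(\mu, \lambda)$ is a Laurent polynomial in $\lambda$, and it vanishes unless $\mu$ is a weight of $N$. For $T = c_{V,N}$ only the leading term in \eqref{triangular} contributes, so that
\begin{equation} \label{clambda}
(c_{V,N})_\lambda(n) = \chi_V(\lambda + \mu) \, n \qquad \text{for } n \in N_\mu.
\end{equation}

To relate this to the principal series, let $N$ be a module and write $\xi(\ell, n) = S(u_{\ell, n})$ for $\ell \in N^*$ and $n \in N$. In other words, $(\hat{S}(X), \xi(\ell, n)) = \ell(Xn)$. We view $(N_{-\mu})^*$ as the space of functionals on $N$ which vanish on the weight spaces other than $N_{-\mu}$. For $\ell$ in this space $\xi(\ell, n)$ belongs to $\Gamma(\E_\mu)$, and by the Peter-Weyl decomposition the map $\ell \otimes n \mapsto \xi(\ell, n)$ identifies
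\begin{equation} \label{peterweyl}
\Gamma(\E_\mu) \cong \bigoplus_{\beta \in \weights^+} (V(\beta)_{-\mu})^* \otimes V(\beta).
\end{equation}
The rules for the skew-pairing give $(\hat{S}(X), x \cdot \xi) = (\hat{S}(Xx), \xi)$ and
$$
(\hat{S}(X), f \cdot \xi) = (\hat{S}(X_{(1)}) K_{2\rho + \lambda} X_{(3)}, f) \, (\hat{S}(X_{(2)}), \xi).
$$
For $v \in V$ and $v' \in V^*$ this means
\begin{equation} \label{action}
x \cdot \xi(\ell, n) = \xi(\ell, xn), \qquad u_{v',v} \cdot \xi(\ell, n) = \xi(\ell_\lambda, v' \otimes n \otimes v),
\end{equation}
where $\ell_\lambda$ is the functional on the module $V^* \otimes N \otimes V$ given by $\ell_\lambda(v' \otimes n \otimes v) = v'(K_{2\rho + \lambda} v) \ell(n)$. In particular, for every $a \in \DF(G_q)$ the operator $\pi_{\mu, \lambda}(a)$ has only finitely many nonzero blocks with respect to \eqref{peterweyl}.

By Frobenius reciprocity, the formula $T = (\ev \otimes \id \otimes \id)(\id \otimes I)$ defines a bijection between intertwiners $I: N \rightarrow V^* \otimes N \otimes V$ and elements $T \in \Tub(V, N)$. If $I(n) = \sum_r v'_r \otimes n_r \otimes v_r$ then $T_\lambda(n) = \sum_r v'_r(K_{2\rho + \lambda} v_r) n_r$. Hence $\ell_\lambda \circ I = \ell \circ T_\lambda$, and since $I$ is an intertwiner we obtain
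\begin{equation} \label{frobenius}
\xi(\ell_\lambda, I(n)) = \xi(\ell \circ T_\lambda, n).
\end{equation}

\begin{prop} \label{propchar}
Let $N = V(\beta)$ and $x \in \End(N) \subset \DF(K_q)$, and let $f = u_{v',v}$ be a matrix coefficient of a module $V$. Then there exists $T \in \Tub(V, N)$ such that
$$
\tr \pi_{\mu, \lambda}(x \bowtie f) = \Theta_T(-\mu, \lambda)
$$
for all $(\mu, \lambda) \in \weights \times \mathfrak{h}^*_q$. For $V = \mathbb{C}$ and $f = 1$ one can take $T = \tr(x) \id$.
\end{prop}

\begin{proof}
Write the projection of $V^* \otimes N \otimes V$ onto its $N$-isotypical component as $\sum_k I^k J^k$, with intertwiners $I^k: N \rightarrow V^* \otimes N \otimes V$ and $J^k: V^* \otimes N \otimes V \rightarrow N$. Let $T^k \in \Tub(V,N)$ correspond to $I^k$, and define $B^k \in \End(N)$ by $B^k n = x J^k(v' \otimes n \otimes v)$. By \eqref{action} and \eqref{frobenius},
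$$
\pi_{\mu, \lambda}(x \bowtie f) \, \xi(\ell, n) = \sum_k \xi(\ell_\lambda, I^k B^k n) = \sum_k \xi(\ell \circ T^k_\lambda, B^k n).
$$
The image of $\pi_{\mu, \lambda}(x \bowtie f)$ lies in the summand $(N_{-\mu})^* \otimes N$ of \eqref{peterweyl}, so the trace can be computed there. Hence $T = \sum_k \tr(B^k) T^k$ has the required property.
\end{proof}

Conversely, given $T \in \Tub(V,N)$ we can write the corresponding intertwiner as $I(n) = \sum_{j,k} e^j \otimes x_{jk} n \otimes e_k$ with $x_{jk} \in \End(N)$. Then \eqref{action} and \eqref{frobenius} give
\begin{equation} \label{converse}
\xi(\ell \circ T_\lambda, n) = \sum_{j,k} u_{e^j, e_k} \cdot \xi(\ell, x_{jk} n).
\end{equation}
Take $N = V(\beta)$ and $T = c_{V,N}$, and put $z_{V, \beta} = \sum_{j,k} (1 \bowtie u_{e^j, e_k})(x_{jk} \bowtie 1) \in \DF(G_q)$. In view of \eqref{clambda} we get
\begin{equation} \label{central}
\pi_{\mu, \lambda}(z_{V, \beta}) = \chi_V(\lambda - \mu) \, \pi_{\mu, \lambda}(p_\beta \bowtie 1).
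\end{equation}
Note that $(\mu, \nu) \mapsto i\nu - \mu$ is a $W$-equivariant injection of $\weights \times \mathfrak{a}^*_q$ into $\mathfrak{h}^*_q$. The functions $\chi_V(i\nu - \mu)$ therefore separate the $W$-orbits in $\weights \times \mathfrak{a}^*_q$.

\section{The Plancherel formula} \label{secplancherel}

We now state and prove the main theorem. A field of operators $s(\mu, \nu) \in HS(\Hs_{\mu, i\nu})$ will be called $W$-invariant if $s(w\mu, w\nu) = U s(\mu, \nu) U^*$ for all $w \in W$ and almost all $(\mu, \nu)$. Here $U$ is a unitary equivalence from $\pi_{\mu, i\nu}$ to $\pi_{w\mu, iw\nu}$, which is unique up to a scalar.

\begin{theorem}[Voigt-Yuncken] \label{thmmain}
Let $G_q$ be a complex semisimple quantum group, and for $\mu \in \weights$ let
$$
dm_\mu(\nu) = \frac{1}{|W|} \prod_{\alpha \in \mathbf{\Delta}^+} \bigl|q^{\frac{1}{2}(\alpha, \mu + i\nu)} - q^{-\frac{1}{2}(\alpha, \mu + i\nu)}\bigr|^2 \, d\nu.
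$$
Then for all $a \in \DF(G_q)$ we have the inversion formula
\begin{equation} \label{inversion}
\hat{\phi}_{G_q}(a) = \sum_{\mu \in \weights} \int_{\mathfrak{a}^*_q} \tr(\pi_{\mu, i\nu}(a) D_{\mu, i\nu}^{-2}) \, dm_\mu(\nu).
\end{equation}
Moreover $Q(\hat{\Lambda}(a))(\mu, \nu) = \pi_{\mu, i\nu}(a) D_{\mu, i\nu}^{-1}$ defines a $G_q$-equivariant unitary isomorphism
$$
Q: L^2(G_q) \rightarrow \biggl( \bigoplus_{\mu \in \weights} \int^\oplus_{\mathfrak{a}^*_q} HS(\Hs_{\mu, i\nu}) \, dm_\mu(\nu) \biggr)^W
$$
onto the space of $W$-invariant square integrable fields.
\end{theorem}

This is \cite[Theorem 5.1]{VY}. The superscript $W$ is implicit there. It accounts for the repetition of equivalent representations, and makes the target the direct integral over equivalence classes which appears in Desmedt's abstract Plancherel theorem \cite{Desmedt}. Our Duflo-Moore operators $D_{\mu, i\nu}$ are those of \cite[Definition 3.4]{VY}, which are the ones used in the proof given there. In the statement of \cite[Theorem 5.1]{VY} they are printed with $K_\rho$ in place of $K_{-\rho}$.

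We begin with a well-known lemma, whose classical version goes back to \cite{PRV}. Let us say that $\eta \in \weights^+$ is \emph{large} for a module $N$ if $\eta + \mu \in \weights^+$ for all weights $\mu$ of $N$. A Laurent polynomial which vanishes at $2\eta + 2\rho$ for all large $\eta$ is zero. Indeed, the large weights contain a translate of $\weights^+$, and the functions $\eta \mapsto q^{2(\omega, \eta)}$ for $\omega \in \weights$ are distinct characters of the monoid $\weights^+$, hence linearly independent.

\begin{lemma} \label{lemhw}
Let $\eta$ be large for $N$, and for $\mu \in \weights$ let $H_\mu \subset V(\eta) \otimes N$ be the space of vectors of weight $\eta + \mu$ killed by all $E_i$. Then $u \mapsto \bar{u} = (v^\eta \otimes \id)(u)$ is an isomorphism $H_\mu \rightarrow N_\mu$.
\end{lemma}

\begin{proof}
Write a nonzero $u \in H_\mu$ as a sum of components $u_\zeta \in V(\eta)_\zeta \otimes N$, and choose $\zeta$ maximal with $u_\zeta \neq 0$. The component of $E_i u = 0$ in $V(\eta)_{\zeta + \alpha_i} \otimes N$ is $(E_i \otimes K_{\alpha_i}) u_\zeta$. So $u_\zeta$ is killed by all $E_i \otimes 1$, which forces $\zeta = \eta$ and $\bar{u} \neq 0$. On the other hand, \eqref{weylchar} and the $W$-invariance of $\chi_N$ give $\chi_{V(\eta)} \chi_N = \sum_\mu \dim(N_\mu) \chi_{V(\eta + \mu)}$. Therefore $\dim H_\mu = \dim N_\mu$.
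\end{proof}

The next identity is the heart of the proof. If $V$ is irreducible and $T \in \Tub(V,N)$, then $c_{N,V} T$ is an intertwiner of $V \otimes N$, and by Schur's lemma there is a scalar $\kappa(T)$ such that
$$
\tr_q^N(c_{N,V} T) = \kappa(T) \id_V.
$$

\begin{prop} \label{propkey}
Let $V$ be irreducible, let $N$ be any module and let $T \in \Tub(V, N)$. Then for all $\lambda \in \mathfrak{h}^*_q$ we have
\begin{equation} \label{key}
\sum_{\mu \in \weights} \delta(\lambda + 2\mu) \, \Theta_T(\mu, \lambda + \mu) = \kappa(T) \, \delta(\lambda) \chi_V(\lambda).
\end{equation}
\end{prop}

\begin{proof}
Both sides are Laurent polynomials, so we may assume $\lambda = 2\eta + 2\rho$ with $\eta$ large for $N$. Put $M = V(\eta)$, and let $A$ be the composition
$$
M \otimes N \otimes V \xrightarrow{c_{M \otimes N, V}} V \otimes M \otimes N \xrightarrow{c_{V,M} \otimes \id} M \otimes V \otimes N \xrightarrow{\id \otimes T} M \otimes N \otimes V.
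$$
We compute $\tr_q(A)$ in two ways.

First we take the trace over $V$. For $u \in H_\mu \subset M \otimes N$ and $v \in V$, formulas \eqref{braidone} and \eqref{braidtwo} give
$$
(v^\eta \otimes \id \otimes \id) A(u \otimes K_{2\rho} v) = T(K_\eta K_{\eta + \mu} K_{2\rho} v \otimes \bar{u}) = T(K_{\lambda + \mu} v \otimes \bar{u}).
$$
Thus the isomorphism of Lemma \ref{lemhw} carries the action of the intertwiner $\tr_q^V(A)$ on $H_\mu$ to the action of $T_{\lambda + \mu}$ on $N_\mu$. Since $H_\mu$ is the multiplicity space of $V(\eta + \mu)$ in $M \otimes N$, we conclude that
\begin{equation} \label{firstway}
\tr_q(A) = \sum_\mu \dim_q V(\eta + \mu) \, \Theta_T(\mu, \lambda + \mu),
\end{equation}
where $\mu$ runs over the weights of $N$.

Next we take the trace over $N$. By \eqref{hexagon} and cyclicity of the quantum trace,
$$
\tr_q(A) = \tr_q\bigl((c_{V,M} c_{M,V} \otimes \id)(\id \otimes c_{N,V} T)\bigr) = \kappa(T) \tr_q(c_{V,M} c_{M,V}).
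$$
The last trace equals $\dim_q V(\eta) \, \chi_V(\lambda)$, by the case $N = \mathbb{C}$, $T = \id$ of \eqref{firstway}. Comparing the two results and inserting \eqref{weyldim} yields \eqref{key}.
\end{proof}

\begin{proof}[Proof of the inversion formula]
By linearity we may assume $a = y \bowtie f$, where $y \in \End(V(\beta))$ and $f$ is a matrix coefficient of $V = V(\gamma)$, with $f = 1$ if $\gamma = 0$. Put $x = K_{2\rho} y$ and choose $T$ as in Proposition \ref{propchar}, so that
$$
\tr(\pi_{\mu, i\nu}(a) D_{\mu, i\nu}^{-2}) = \tr \pi_{\mu, i\nu}(x \bowtie f) = \Theta_T(-\mu, i\nu).
$$
We have $dm_\mu(\nu) = |W|^{-1} \delta(\mu + i\nu) \delta(\mu - i\nu) \, d\nu = dm_{-\mu}(\nu)$. Replacing $\mu$ by $-\mu$, and then using \eqref{shift} and Proposition \ref{propkey}, we find that the right hand side of \eqref{inversion} equals
\begin{align*}
&\frac{1}{|W|} \sum_\mu \int_{\mathfrak{a}^*_q} \Theta_T(\mu, i\nu) \, \delta(\mu + i\nu) \delta(\mu - i\nu) \, d\nu \\
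&\qquad = \frac{1}{|W|} \sum_\mu \int_{\mathfrak{a}^*_q} \Theta_T(\mu, i\nu + \mu) \, \delta(i\nu + 2\mu) \delta(-i\nu) \, d\nu \\
&\qquad = \frac{\kappa(T)}{|W|} \int_{\mathfrak{a}^*_q} \chi_{V(\gamma)}(i\nu) \, \delta(i\nu) \delta(-i\nu) \, d\nu.
\end{align*}
All sums here are finite. For $\gamma \neq 0$ the result is $0 = \hat{\phi}(y) \phi(f)$ by \eqref{weylint}. For $\gamma = 0$ we have $T = \tr(x) \id$, and the result is $\kappa(T) = \dim_q V(\beta) \tr(x) = \hat{\phi}(y)$. In both cases this is $\hat{\phi}_{G_q}(a)$.
\end{proof}

The rest of Theorem \ref{thmmain} follows by a routine density argument, which we include in order to avoid appealing to the abstract Plancherel theorem.

\begin{proof}[Proof that $Q$ is unitary]
Applying \eqref{inversion} to $a^* a$ shows that $Q$ extends to an isometry. It commutes with left multiplication by $\DF(G_q)$, so it is equivariant. Its range consists of $W$-invariant fields, because an equivalence between principal series representations also intertwines the actions of the multiplier $K_\rho \bowtie 1$.

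Let $s$ be a $W$-invariant square integrable field orthogonal to the range. Fix $a = x \bowtie f$ with $x \in \End(V(\beta))$, and consider
$$
g(\mu, \nu) = \tr\bigl(s(\mu, \nu)^* \pi_{\mu, i\nu}(a) D_{\mu, i\nu}^{-1}\bigr).
$$
This function is integrable, $W$-invariant, and supported on the compact set $\Omega$ of all $(\mu, \nu)$ with $V(\beta)_{-\mu} \neq 0$. By \eqref{central}, multiplying $a$ on the left by $z_{V, \beta}$ or $z_{V, \beta}^*$ multiplies $g$ by $\chi_V(i\nu - \mu)$ or its complex conjugate. Hence $\sum_\mu \int \varphi g \, dm_\mu = 0$ for all $\varphi$ in the $*$-algebra generated by these functions. This algebra is dense in $C(\Omega/W)$ by the Stone-Weierstrass theorem, so $g = 0$ almost everywhere.

Countably many such elements $a$ span $\DF(G_q)$. For almost all $(\mu, \nu)$, the operator $s(\mu, \nu)$ is therefore orthogonal to $\pi_{\mu, i\nu}(\DF(G_q)) D_{\mu, i\nu}^{-1} = \pi_{\mu, i\nu}(\DF(G_q))$. This $*$-algebra is irreducible and contains the projection onto any finite sum of summands in \eqref{peterweyl}. By the bicommutant theorem it contains all operators on such a sum, so it is dense in $HS(\Hs_{\mu, i\nu})$. Thus $s = 0$.
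\end{proof}

Let us point out how the density arises in this argument. By \eqref{weyldim}, the Laurent polynomial $\delta(\mu + \lambda) \delta(\mu - \lambda)$ takes the value $\pm \delta(2\rho)^2 \dim_q V(\eta + \mu) \dim_q V(\eta)$ at the point $\lambda = 2\eta + 2\rho + \mu$ where $\Theta_T(\mu, \lambda)$ is evaluated in \eqref{firstway}. Up to a constant, the Plancherel density is the continuation of this product of quantum dimensions to imaginary $\lambda$.

\section{Further remarks on the principal series} \label{secremarks}

The proof of Theorem \ref{thmmain} is complete if one is willing to quote Theorem \ref{thmirred}. In this section we derive the part of that theorem which was used, by the same finite dimensional methods. Parameters in different $W$-orbits give inequivalent representations by \eqref{central}, so the following statement is all that remains.

\begin{prop}
For almost all $\nu \in \mathfrak{a}^*_q$, all $\mu \in \weights$ and all $w \in W$, the representation $\pi_{\mu, i\nu}$ is irreducible and equivalent to $\pi_{w\mu, iw\nu}$.
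\end{prop}

\begin{proof}
Let $N$ be a module, and let $V = V(\gamma)$ with $\gamma$ large for $N$. We claim that the map
\begin{equation} \label{symbol}
\Tub(V, N) \rightarrow \bigoplus_\mu \End(N_\mu), \qquad T \mapsto T_\lambda
\end{equation}
is bijective for almost all $\lambda = i\nu$. By Lemma \ref{lemhw} both spaces have the same dimension. The determinant of \eqref{symbol} in fixed bases is a Laurent polynomial, so we only have to show that it is not identically zero. As $q^t \rightarrow \infty$ with $t$ real, the operator $q^{-t(\rho, \gamma)} T_{t\rho}$ converges to
$$
T_\infty: n \mapsto (\id \otimes v^\gamma) T(v_\gamma \otimes n),
$$
and it suffices to check that $T_\infty \neq 0$ for $T \neq 0$. Since $v_\gamma \otimes N$ generates the module $V \otimes N$, there is a weight vector $n$ with $u = T(v_\gamma \otimes n) \neq 0$. Choose $n$ of maximal weight. As $E_i(v_\gamma \otimes n) = v_\gamma \otimes E_i n$, the vectors $u$ and $c_{N,V}(u)$ are killed by all $E_i$. Now \eqref{braidtwo} and Lemma \ref{lemhw} give $K_\gamma T_\infty(n) = (v^\gamma \otimes \id) c_{N,V}(u) \neq 0$, which proves the claim.

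There are only countably many modules up to isomorphism, so for almost all $\nu$ the claim holds for every $N$. Fix such a $\nu$. A nonzero closed invariant subspace of $\Hs_{\mu, i\nu}$ meets $\Gamma(\E_\mu)$ in a nonzero $\DF(G_q)$-submodule $\Gamma'$, as one sees by applying the projections $p_\beta$. Put
$$
L(N) = \{\ell \in (N_{-\mu})^* \mid \xi(\ell, n) \in \Gamma' \text{ for all } n \in N\}.
$$
By \eqref{converse} this space is stable under composition with all $T_{i\nu}$, so it is either $0$ or $(N_{-\mu})^*$. We have $L(N_0) \neq 0$ for some module $N_0$, and $L(N_0 \oplus N) = L(N_0) \oplus L(N)$. Hence $L(N) = (N_{-\mu})^*$ for every $N$, that is, $\Gamma' = \Gamma(\E_\mu)$. This proves irreducibility.

Now let $T \in \Tub(V, N)$ for arbitrary modules $V, N$. The operator $T_\lambda$ only involves the diagonal blocks of $T$ with respect to a decomposition of $V$ into irreducibles. So by Proposition \ref{propkey}, the left hand side of \eqref{key} is an alternating function of $\lambda$ under $W$. We apply this to $T' = (c_{V', N} \otimes \id)(\id \otimes T) \in \Tub(V' \otimes V, N)$, where $V'$ is another module. Since $T'_\lambda = (c_{V',N})_\lambda T_\lambda$, formula \eqref{clambda} gives $\Theta_{T'}(\mu, \lambda) = \chi_{V'}(\lambda + \mu) \Theta_T(\mu, \lambda)$, and we obtain
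$$
\sum_\mu \chi_{V'}(\lambda + 2\mu) \, \delta(\lambda + 2\mu) \bigl(\Theta_T(w\mu, w(\lambda + \mu)) - \Theta_T(\mu, \lambda + \mu)\bigr) = 0,
$$
with $\mu$ running over the weights of $N$. If $\lambda = 2\eta + 2\rho$ with $\eta$ large for $N$, then the points $\lambda + 2\mu$ are distinct and strictly dominant. Thus $\delta$ does not vanish at these points, and linear combinations of the characters $\chi_{V'}$ take arbitrary values there. Each of the differences in the sum must therefore vanish for such $\lambda$, and hence for all $\lambda$.

By Proposition \ref{propchar} it follows that $\pi = \pi_{\mu, i\nu}$ and $\pi' = \pi_{w\mu, iw\nu}$ have the same character. For almost all $\nu$ both are irreducible. In this case $\pi(a) \mapsto \pi'(a)$ extends to a unitary $HS(\Hs_{\mu, i\nu}) \rightarrow HS(\Hs_{w\mu, iw\nu})$ which commutes with left multiplication by $\DF(G_q)$. So a multiple of $\pi$ is equivalent to a multiple of $\pi'$, and therefore $\pi$ is equivalent to $\pi'$.
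\end{proof}

\end{document}
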